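\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}
\title{\Large \bf Three Higgs doublets and the polarizations of $B\to \phi K^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether tree-level Higgs exchange can enhance the transverse
polarizations in $B\to\phi K^*$ without disturbing $B_s$ mixing. With two
doublets an identity ties the two effects together, and an enhancement requires
a fine cancellation or a strange-quark coupling of order one. A third doublet
removes this obstruction. We give a renormalizable model which generates only
the negative-helicity operator, has no tree-level $B_s$ mixing, and attains the
largest coefficient that any number of doublets allows for given couplings and
masses. With Yukawa couplings of $0.06$ and masses of $150$ and $220$ GeV, it
moves a perturbative QCD prediction from $|A_0|^2=0.63$ to $|A_0|^2=0.50$, with
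$|A_\perp|^2=0.23$ and a branching ratio of $1.0\times10^{-5}$. For an effect
of this size, $D$ mixing places the lightest new scalars below $0.6$ TeV.
\end{abstract}
\maketitle

The weak current is left-handed and hard gluons preserve helicity. In the
standard model (SM), the helicity amplitudes for a $\bar B$ meson decaying into
two light vector mesons are therefore expected to scale as
\begin{equation}
H_0:H_-:H_+\sim 1:\frac{m_V}{M_B}:\frac{m_V^2}{M_B^2}\,. \label{count}
\end{equation}
Experiments quote $A_0\propto H_0$ and
$A_{\parallel(\perp)}\propto(H_-\pm H_+)/\sqrt2$, normalized by
$\sum_\lambda|A_\lambda|^2=1$, together with the phases
$\phi_{\parallel(\perp)}$ relative to $A_0$, which equal $\pi$ in naive
factorization. The averages for $B_d\to\phi K^{*0}$ \cite{PDG,LHCb} are listed
in Table~\ref{tab:data}. They show that $H_+$ is small, but also that $H_-$ is
as large as $H_0$.
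\begin{table}[hptb]
\caption{\label{tab:data} Measured branching ratio (BR, in units of $10^{-6}$),
polarizations and phases of $B_d\to\phi K^{*0}$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
BR & $|A_0|^2$ & $|A_\perp|^2$ & $\phi_\parallel$ (rad) & $\phi_\perp$ (rad)\\ \hline
$10.0\pm0.5$ & $0.497\pm0.017$ & $0.224\pm0.015$ & $2.43\pm0.11$ & $2.53\pm0.09$
\end{tabular}
\end{ruledtabular}
\end{table}

Penguin annihilation \cite{Kagan,BRY} or rescattering \cite{FSI} may account
for this within the SM, but neither is calculable precisely, and room is left
for new interactions. Tensor operators, and the scalar operators related to
them by Fierz identities, produce $H_\pm$ without the suppression in
Eq.~(\ref{count}) \cite{Kagan,DY}. They have been fitted to data as effective
operators \cite{DY,CLY,DIL}, recently for the related $\rho K^*$ and
$K^*\bar K^*$ modes \cite{CKKN}. Finding their origin has been harder. Chen and
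Geng \cite{CG} proposed tree-level exchange in the general two-doublet model
and obtained $|A_0|^2=0.50$ with $|A_\perp|^2=0.33$. We will see that the
couplings of this solution give at least $300$ times the value of $\Delta m_s$
measured since. Supersymmetric Higgs penguins are limited by
$B_s\to\mu^+\mu^-$ \cite{HKWY} and $B\to\eta^{(\prime)}K$ \cite{HY}, and
$R$-parity violating scalar mixing falls short by two orders of magnitude
\cite{Faessler}. We know of no model which generates these operators at the
required strength while a symmetry protects $B_s$ mixing.

In this paper we first bound the effect of an arbitrary sector of Higgs
doublets and singlets, and identify the obstruction for two doublets. We then
construct a three-doublet model which evades it and saturates the general
bound. Finally we compare the model with the data and work out its effects on
other processes.

We begin with real neutral color-singlet scalars $S_a$ of masses $m_a\gg M_B$,
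interacting through
\begin{equation}
{\cal L}=-\sum_a S_a\left(r_a\,\bar sP_Rb+l_a\,\bar sP_Lb
+g_a\,\bar sP_Rs\right)+H.c.\,,
\end{equation}
where $P_{R(L)}=(1\pm\gamma_5)/2$. With the notation
$x\cdot y=\sum_a x_ay_a/m_a^2$, their exchange gives
\begin{eqnarray}
{\cal L}_{\Delta B=1}&=&\sum_{i,j=L,R}C_{ij}\,(\bar sP_ib)(\bar sP_js)\,,
\nonumber\\
C_{RR}&=&r\cdot g\,,\quad C_{RL}=r\cdot g^*,\quad
C_{LR}=l\cdot g\,,\quad C_{LL}=l\cdot g^*,\\
{\cal L}_{\Delta B=2}&=&\frac{r\cdot r}{2}(\bar sP_Rb)^2
+\frac{l\cdot l}{2}(\bar sP_Lb)^2+r\cdot l\,(\bar sP_Rb)(\bar sP_Lb)\,.
\label{db2}
\end{eqnarray}
We match at $200$ GeV and resum the leading logarithms down to $m_b$. At
leading order in $\alpha_s$ and $1/M_B$, the scalar amplitudes derived in the
Appendix are
\begin{eqnarray}
|H^S_{-}|=0.155\,|C_{RR}|\,,&\qquad&|H^S_0|=0.212\,|C_{RL}-C_{LR}|\,,
\nonumber\\
|H^S_{+}|=0.155\,|C_{LL}|\,,&\qquad&
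|{\cal A}^S_{\phi K}|=0.198\,|C_{RL}+C_{LR}|\,, \label{amps}
\end{eqnarray}
with the numerical factors in GeV$^3$. The operator which raises $H_-$ and
leaves the other three amplitudes alone is thus that of $C_{RR}$. Since
${\rm BR}=\tau_Bp\sum_h|H_h|^2/(8\pi M_B^2)
=8.1\times10^9\,{\rm GeV}^{-2}\sum_h|H_h|^2$, where $p$ is the meson momentum,
the observed transverse amplitude is $2.5\times10^{-8}$ GeV. We measure the
scalar contribution in this unit,
\begin{equation}
\xi\equiv\frac{|H_-^S|}{2.5\times10^{-8}\ {\rm GeV}}
=\frac{|C_{RR}|}{1.6\times10^{-7}\ {\rm GeV}^{-2}}\,. \label{xi}
\end{equation}
For $B_s$ mixing, Eq.~(\ref{db2}) and the lattice matrix elements \cite{HPQCD}
give
\begin{equation}
|M_{12}^S|=0.062\ {\rm GeV}^3\,|Z|\,,\qquad
Z=r\cdot r+l\cdot l-4.6\,r\cdot l\,. \label{mix}
\end{equation}
Allowing $2|M_{12}^S|$ to be $20\%$ of $\Delta m_s=1.17\times10^{-11}$ GeV, we
require
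\begin{equation}
|Z|\le\epsilon=1.9\times10^{-11}\ {\rm GeV}^{-2}.
\end{equation}
The solution of Ref.~\cite{CG} has one scalar of mass $150$ GeV with
$r=l=0.016$, or twice this value if the projectors there are read as
$1\pm\gamma_5$. Hence $|Z|\ge2.9\times10^{-8}$ GeV$^{-2}$ and
$2|M_{12}^S|>300\,\Delta m_s$.

We now impose gauge invariance. Consider any number of doublets and singlets
with an arbitrary potential, CP violating or not. Choose the basis in which
only one doublet, $H$, has a vacuum expectation value, $v=246$ GeV. Its
couplings are flavor diagonal, and we neglect its strange-quark coupling
$m_s/v\simeq2\times10^{-4}$. The other doublets couple as
$-\rho^k_{ij}\bar Q_i\Phi_kd_{jR}$. Write their neutral components as
$\Phi_k^0=\sum_aU_{ka}S_a$. The real and imaginary parts of $\sqrt2\,\Phi_k^0$
are orthonormal combinations of the $S_a$, so that $UU^\dagger=1$ and $UU^T=0$.
From $r_a=\sum_k\rho^k_{sb}U_{ka}$ and $g_a=\sum_k\rho^k_{ss}U_{ka}$ we get
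\begin{equation}
\sum_ar_ag_a=0\,,\quad
\sum_a|r_a|^2=\sum_k|\rho^k_{sb}|^2\equiv y_b^2\,,\quad
\sum_a|g_a|^2=\sum_k|\rho^k_{ss}|^2\equiv y_s^2\,.
\end{equation}
The first relation reflects the known fact that $(\bar sP_Rb)(\bar sP_Rs)$
carries hypercharge and has no gauge-invariant counterpart of dimension six
\cite{JMS}. It allows us to subtract any constant from $1/m_a^2$ in $r\cdot g$.
Let $m_{\min}$ and $m_{\max}$ be the extreme masses of the scalars contained in
the $\Phi_k^0$. Subtracting $(m_{\min}^{-2}+m_{\max}^{-2})/2$ and using the
Cauchy--Schwarz inequality, we find
\begin{equation}
|C_{RR}|\le\frac{y_by_s}{2}
\left(\frac{1}{m_{\min}^2}-\frac{1}{m_{\max}^2}\right). \label{bound}
\end{equation}
The same argument gives $|g\cdot g|\le y_s^2/(2m_{\min}^2)$.

With two doublets, $U$ has a single row $u$, however many singlets are present.
Then $r=\rho_{sb}u$, $l=\rho_{bs}^*u^*$ and $g=\rho_{ss}u$. Since
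$|u\cdot u|\le u\cdot u^*$, it follows that
\begin{eqnarray}
&&C_{RR}^2=(r\cdot r)(g\cdot g)\,,\qquad
C_{LL}^2=(l\cdot l)(g\cdot g)^*\,, \label{id}\\
&&|C_{RL}|\ge|C_{RR}|\,,\qquad |C_{LR}|\ge|C_{LL}|\,. \label{ineq}
\end{eqnarray}
By Eq.~(\ref{id}), anything that removes the $\Delta B=2$ coefficients, such as
the familiar degeneracy of the neutral scalars \cite{CKG}, removes the
transverse amplitudes as well. Unless the terms of $Z$ cancel, we have
$|r\cdot r|\lesssim\epsilon$, and therefore
\begin{equation}
\xi\lesssim0.19\,y_s\,\frac{100\ {\rm GeV}}{m_{\min}}
\qquad\mbox{(two doublets)}. \label{two}
\end{equation}
A cancellation is possible \cite{NS}; for a single scalar it occurs at
$(l/r)^{\pm1}\simeq0.23$. It requires the Yukawa couplings to be tuned against
a ratio of hadronic matrix elements, and it has no effect on Eq.~(\ref{ineq}).
Together with Eq.~(\ref{amps}) and the parallelogram law, the latter gives
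\begin{equation}
|H_0^S|^2+|{\cal A}^S_{\phi K}|^2\ge
3.2\left(|H_-^S|^2+|H_+^S|^2\right)\qquad\mbox{(two doublets)}. \label{long}
\end{equation}
So at least three doublets are needed for $C_{RR}\neq0$ with vanishing
$\Delta B=2$ coefficients. At least three are also needed for a purely
transverse interaction.

Three doublets suffice for both purposes. We take
\begin{eqnarray}
V&=&\lambda_H\Big(H^\dagger H-\frac{v^2}{2}\Big)^2
+m_1^2\left(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2\right)
+\lambda\left|H^\dagger\Phi_1-\Phi_2^\dagger H\right|^2\nonumber\\
&&+\lambda'\left(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2\right)^2,
\label{pot}\\
{\cal L}_Y&=&-y_b\,\bar Q_2\Phi_1b_R+y_s\,\bar Q_2\Phi_2s_R+H.c.\,,\label{yuk}
\end{eqnarray}
with all parameters positive. Here $Q_2=(\sum_iV_{is}^*u_{iL},\,s_L)$, and $H$
has its SM couplings. The alignment of Eq.~(\ref{yuk}) with the down-quark mass
basis is an assumption of the model. The potential has one of the $U(1)$
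symmetries classified in Ref.~\cite{IKV}. Protecting meson mixing with a flavor
charge on the mediator is also a known device, see e.g.\ Ref.~\cite{NOR}. What
we add is the use of two oppositely charged doublets, mixed by electroweak
symmetry breaking, to separate $r\cdot g$ from $r\cdot r$.

Each term of $V$ is nonnegative, so the global minimum is at $\Phi_{1,2}=0$ and
$H^\dagger H=v^2/2$. The SM Higgs boson does not mix with the new fields. Both
charged scalars have mass $m_1$, and the neutral mass eigenstates are the
complex fields
\begin{equation}
N_{1,2}=\frac{\Phi_1^0\pm\Phi_2^{0*}}{\sqrt2}\,,\qquad
m^2_{N_1}=m_1^2\,,\quad m^2_{N_2}=m_2^2\equiv m_1^2+\lambda v^2\,.
\end{equation}
With $j_b=y_b\bar sP_Rb$ and $j_s=y_s\bar sP_Rs$, their couplings are
$-[N_1(j_b-j_s^\dagger)+N_2(j_b+j_s^\dagger)]/\sqrt2+H.c.$ Integrating them out,
we obtain
\begin{equation}
{\cal L}_{eff}=\frac{|j_b-j_s^\dagger|^2}{2m_1^2}
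+\frac{|j_b+j_s^\dagger|^2}{2m_2^2}\,.
\end{equation}
The only terms which change flavor are $j_bj_s$ and its conjugate. Hence
\begin{eqnarray}
&&C_{RR}=-\frac{y_by_s}{2}\left(\frac1{m_1^2}-\frac1{m_2^2}\right),\qquad
C_{RL}=C_{LR}=C_{LL}=0\,,\nonumber\\
&&r\cdot r=l\cdot l=r\cdot l=0\,. \label{main}
\end{eqnarray}
This is our main result. The interaction feeds $H_-$ alone, all three
$\Delta B=2$ coefficients vanish, and Eq.~(\ref{bound}) is saturated. The
negative sign gives constructive interference with the SM emission amplitude,
in the convention $V_{tb}V_{ts}^*<0$.

The absence of mixing follows from a symmetry. Assign the charge $X=1$ to
$Q_3$, $t_R$, $b_R$ and $\Phi_2$, and $X=-1$ to $s_R$ and $\Phi_1$. Then $X$ is
violated only by $m_s/v$ and by the small CKM elements which connect the third
generation to the others. The operator $j_bj_s$ is neutral, whereas every
operator $\bar s\bar sbb$ has $X\ge2$. Thus $B_s$ mixing needs a loop and two
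small factors, as in the SM, and this remains true if other $X$-conserving
terms are added to $V$ without changing the vacuum. For $m_s=0$ the new scalars
do not enter the one-loop boxes either. The neutral ones conserve $X$, while a
charged scalar in such a box must couple to both $b$ and $s$, which neither
$\Phi_1^+$ nor $\Phi_2^+$ does. The bilinears in $b\to s\gamma$ and
$b\to s\ell^+\ell^-$ also carry $X$, and the new scalars have no Yukawa
couplings to leptons or to the $d$ quark.

For a numerical estimate we use the same SM input as Ref.~\cite{CG}, calculated
in perturbative QCD. Of the three hard scales given there we choose $t=1.8$
GeV. It reproduces the measured longitudinal rate, which our interaction does
not change. In terms of $a_\lambda=\sqrt{\rm BR}\,|A_\lambda|e^{i\phi_\lambda}$,
the effect of the scalars is
\begin{equation}
a_{\parallel,\perp}\to a_{\parallel,\perp}
+1.59\times10^{-3}\,\xi\,e^{i\theta},\qquad
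\theta=\pi-0.42+\delta=2.91\,. \label{shift}
\end{equation}
Here $0.42$ is the strong phase of the SM longitudinal amplitude, which is
proportional to $2.85+1.26i$ according to Table II of Ref.~\cite{CG}. The
strong phase of the scalar amplitude, $\delta=0.19$, is calculated in the
Appendix. The results are given in Table~\ref{tab:res}. Fixing $\xi=0.28$ by
the transverse rate, we obtain the measured $|A_\perp|^2$. Both phases move
toward the data and end $0.8$ and $2.0$ experimental standard deviations below
the averages.
\begin{table}[hptb]
\caption{\label{tab:res} BR (in units of $10^{-6}$), polarizations and phases
(rad) of $B_d\to\phi K^{*0}$ from Eq.~(\ref{shift}). The last row is the
two-doublet solution of Ref.~\cite{CG}, for which $t=1.6$ GeV.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\xi$ & BR & $|A_0|^2$ & $|A_\parallel|^2$ & $|A_\perp|^2$ &
$\phi_\parallel$ & $\phi_\perp$\\ \hline
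$0$ (SM) & $8.02$ & $0.625$ & $0.207$ & $0.167$ & $2.15$ & $2.14$\\
$0.20$ & $9.3$ & $0.54$ & $0.25$ & $0.21$ & $2.29$ & $2.30$\\
$0.28$ & $10.0$ & $0.50$ & $0.27$ & $0.23$ & $2.34$ & $2.35$\\
$0.36$ & $10.7$ & $0.47$ & $0.29$ & $0.24$ & $2.38$ & $2.39$\\ \hline
Ref.~\cite{CG} & $11.76$ & $0.50$ & $0.17$ & $0.33$ & $2.15$ & $2.31$
\end{tabular}
\end{ruledtabular}
\end{table}

The value $\xi=0.28$ is reached for
\begin{equation}
m_1=150\ {\rm GeV},\qquad m_2=220\ {\rm GeV}\ \ (\lambda=0.43),\qquad
y_b=y_s=0.062\,. \label{bench}
\end{equation}
With the same $y_s$ and lightest mass, Eq.~(\ref{two}) gives
$\xi\lesssim0.008$. The third doublet therefore gains a factor of $35$ in the
amplitude. Two doublets could match this only through a cancellation in $Z$ to
one part in $10^3$.

The meson mixing which does limit the model is that of charm. The boxes with
$(\Phi_1^+,b_R)$ and $(\Phi_2^+,s_R)$ have the standard form \cite{GHPP}
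\begin{equation}
{\cal H}_{\Delta C=2}=C_D\,(\bar u\gamma_\mu P_Lc)^2,\qquad
|C_D|=\frac{|V_{us}V_{cs}|^2\,(y_b^4+y_s^4)}{128\pi^2m_1^2}\,.
\end{equation}
We use $\Delta m_D^S=\frac23f_D^2m_DB_D\eta_D|C_D|$, with $f_D=0.212$ GeV,
$B_D(3\ {\rm GeV})=0.76$ \cite{ETM} and the evolution factor $\eta_D=0.80$.
This gives
\begin{equation}
x_D^S=\frac{\Delta m_D^S}{\Gamma_D}
=8.0\times10^5\ {\rm GeV}^2\ \frac{y_b^4+y_s^4}{m_1^2}\,.
\end{equation}
For Eq.~(\ref{bench}), $x_D^S=1.0\times10^{-3}$, a quarter of the measured
$4.1\times10^{-3}$ \cite{PDG}. The masses in Eq.~(\ref{bench}) would thus
remain allowed if higher orders halved the matrix element in Eq.~(\ref{amps}).
Requiring $x_D^S$ not to exceed the measured value and using
$y_b^4+y_s^4\ge2y_b^2y_s^2$, we find
\begin{equation}
\xi\le\frac{160\ {\rm GeV}}{m_1}\left(1-\frac{m_1^2}{m_2^2}\right).
\end{equation}
For $\xi=0.28$ this implies $m_1<0.6$ TeV for any $\lambda$, and
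$m_1\lesssim260$ GeV for $\lambda\le1$. On the other hand, for $m_1=100$ GeV
and $m_2=175$ GeV it permits $\xi\simeq1$. Consistency with meson mixing
therefore does not depend on our choice of SM input.

For the electroweak parameters, note that each of the doublets
$(\Phi_1\pm\Phi_2)/\sqrt2$ contains a charged scalar of mass $m_1$ and two real
neutral ones of masses $m_1$ and $m_2$. The one-loop formulas for inert
doublets \cite{BHR} then give $\Delta T=0$ and
\begin{equation}
\Delta S=\frac1\pi\int_0^1dx\,x(1-x)\ln\Big(1+x\frac{\lambda v^2}{m_1^2}\Big),
\end{equation}
which is $0.02$ for Eq.~(\ref{bench}). There is no $h\Phi^+\Phi^-$ vertex, so
$h\to\gamma\gamma$ is unchanged at one loop. Top decays into $\Phi^+_{1,2}$
are suppressed by $|y_{b,s}V_{ts}|^2$ and have BRs of order $10^{-6}$. Because
$m_2-m_1<m_W$, the new scalars decay mainly into two jets. Their resonant
production rate per parton pair is about that of a vector boson with quark
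coupling $y_{b,s}/2\simeq0.03$, but they couple to valence quarks only through
$V_{us}$. We therefore expect them to lie below the present sensitivity of
low-mass dijet searches \cite{CMS}, although we have not recast those searches.

Two hadronic effects accompany any exchange of color-singlet scalars. In
factorization, the emission of an $s\bar s$ pseudoscalar in
$B\to\eta^{(\prime)}K$, and the annihilation of $\bar B_s$ through the
densities $\bar sP_Rs$ and $\bar sP_Ls$, have the coefficients
\begin{eqnarray}
E&=&\eta_S(C_{RR}-C_{LL})+\gamma\,\eta_V(C_{LR}-C_{RL})\,,\nonumber\\
W_R&=&\eta_SC_{RR}-\eta_VC_{LR}\,,\qquad W_L=\eta_VC_{RL}-\eta_SC_{LL}\,,
\label{side}
\end{eqnarray}
respectively, where $\eta_S=1.34$, $\eta_V=2.20$ and $\gamma\simeq0.8$. They
obey the sum rule
\begin{equation}
E+\gamma(W_R+W_L)=(1+\gamma)\,\eta_S\,(C_{RR}-C_{LL})\,. \label{sum}
\end{equation}
If $H_+^S=0$, one of the three must exceed $\frac23\eta_S|C_{RR}|$ in
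magnitude. Our model has $E=W_R=\eta_SC_{RR}$ and $W_L=0$, within a factor of
$3/2$ of this minimum. In contrast, the Higgs penguins excluded in
Ref.~\cite{HY} have $|C_{RL}|\gtrsim5.7\,|C_{RR}|$, which makes $E$ several
times larger for the same $H_-^S$.

For $\xi=0.28$, the scalar amplitude alone corresponds to a BR of
$(1$--$2)\times10^{-6}$ in each $B\to\eta^{(\prime)}K^{(*)}$ mode. It is $16\%$
of the measured $\eta'K$ amplitude. It is comparable to the small $\eta K$ and
$\eta'K^*$ amplitudes, whose SM rates result from cancellations and are
uncertain by $100\%$ or more \cite{BN}. In $B_s$ decays, $W_R$ is about $-0.6$
times the SM coefficient of the same density, so the factorizable penguin
annihilation amplitude is reduced. The model therefore does not explain the
very small longitudinal fraction in $B_s\to K^{*0}\bar K^{*0}$ \cite{CKKN}, and
it would aggravate that anomaly if this amplitude is its cause. We have not
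attempted a global fit of these modes, which could restrict $\xi$ further.

In summary, three Higgs doublets are necessary and sufficient for tree-level
scalar exchange to produce a leading-power transverse amplitude in
$B\to\phi K^*$ with vanishing $\Delta B=2$ coefficients. The model of
Eqs.~(\ref{pot}) and (\ref{yuk}) does so with the observed helicity and with
the largest coefficient allowed by Eq.~(\ref{bound}). These statements about
the coefficients need no hadronic input. With the SM amplitudes of
Ref.~\cite{CG} and a leading-order scalar matrix element, the model gives
$|A_0|^2=0.50$ and $|A_\perp|^2=0.23$ at weak coupling. It can be tested
through $D$ mixing, through the decays entering Eq.~(\ref{sum}), and by
searches for dijet resonances below a few hundred GeV.

\section{Appendix: Matrix elements of the scalar operators}

Let $O_2=(\bar sP_Rb)(\bar sP_Rs)$, and let $O_3$ be the same operator with
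crossed color indices. Their penguin contractions vanish for $m_s=0$. They
therefore evolve like the corresponding $\Delta B=2$ operators, with the
anomalous dimension matrix \cite{RG}
\begin{equation}
\frac{\alpha_s}{4\pi}\begin{pmatrix}-28/3&4/3\\16/3&32/3\end{pmatrix}.
\end{equation}
With $z=\alpha_s(200\ {\rm GeV})/\alpha_s(m_b)=0.47$, the operator $O_2$
evolves into $c_2O_2+c_3O_3$, where
\begin{equation}
c_2=0.983z^{-0.631}+0.017z^{0.718}=1.59\,,\quad
c_3=0.064\,(z^{0.718}-z^{-0.631})=-0.066\,.
\end{equation}
The mixed-chirality operators are multiplied by $\eta_V=z^{-24/23}=2.20$. We
neglect their mixing into penguin operators. The Fierz identities are
\begin{eqnarray}
(\bar\psi_1P_R\psi_2)(\bar\psi_3P_R\psi_4)&=&
-\tfrac12(\bar\psi_1P_R\psi_4)(\bar\psi_3P_R\psi_2)
-\tfrac18(\bar\psi_1\sigma^{\mu\nu}P_R\psi_4)
(\bar\psi_3\sigma_{\mu\nu}P_R\psi_2)\,,\nonumber\\
(\bar\psi_1P_R\psi_2)(\bar\psi_3P_L\psi_4)&=&
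-\tfrac12(\bar\psi_1\gamma^\mu P_L\psi_4)(\bar\psi_3\gamma_\mu P_R\psi_2)\,.
\end{eqnarray}
After projection on color singlets, the tensor and scalar products multiplying
$C_{RR}$ have the coefficients $-\eta_T/24$ and $\eta_S$, with
\begin{equation}
\eta_T=c_2+3c_3=1.40\,,\qquad \eta_S=(5c_2-c_3)/6=1.34\,.
\end{equation}
The vector product multiplying $C_{RL}$ has the coefficient $-\eta_V/6$.

A scalar density cannot create the $\phi$. For the other currents,
$\langle\phi|\bar s\gamma_\mu s|0\rangle=f_\phi m_\phi\epsilon^*_\mu$ and
$\langle\phi|\bar s\sigma_{\mu\nu}s|0\rangle
=-if_\phi^T(\epsilon^*_\mu q_\nu-\epsilon^*_\nu q_\mu)$. The matrix element of
the $C_{RR}$ term of ${\cal L}_{\Delta B=1}$ is then
\begin{equation}
\frac{\eta_T}{12}\,C_{RR}\,f^T_\phi\,\epsilon^{*\mu}
\langle\bar K^*|\bar s\,i\sigma_{\mu\nu}q^\nu P_Rb|\bar B\rangle\,.\label{tens}
\end{equation}
Its $+$ helicity part vanishes at $q^2=0$ because $T_1(0)=T_2(0)$, and its
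longitudinal part is of relative order $m_\phi/M_B$. Adding the vector products
and the parity conjugates, we have at leading power
\begin{eqnarray}
|H^S_{-(+)}|&=&\frac{\eta_T}{12}f_\phi^TM_B^2\,T_1(0)\,|C_{RR(LL)}|\,,\nonumber\\
|H^S_0|&=&\frac{\eta_V}{24}f_\phi M_B^2\,A_0^{BK^*}(0)\,|C_{RL}-C_{LR}|\,,
\nonumber\\
|{\cal A}^S_{\phi K}|&=&\frac{\eta_V}{24}f_\phi M_B^2\,f_+^{BK}(0)\,
|C_{RL}+C_{LR}|\,.
\end{eqnarray}
Equation~(\ref{amps}) follows with $f_\phi=0.233$ GeV, $f_\phi^T(m_b)=0.17$
GeV, $T_1(0)=0.282$, $A_0^{BK^*}(0)=0.356$ \cite{BSZ} and $f_+^{BK}(0)=0.332$
\cite{PBD}.

To fix the sign, note that for transverse $\epsilon$ the quark equations of
motion at large recoil turn
$\epsilon^{*\mu}\bar s\,i\sigma_{\mu\nu}q^\nu P_Rb$ into
$-m_b\epsilon^{*\mu}\bar s\gamma_\mu P_Lb$. The SM emission amplitude is
$-\frac12Ka\,f_\phi m_\phi\epsilon^{*\mu}
\langle\bar K^*|\bar s\gamma_\mu P_Lb|\bar B\rangle$, where
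$K=-2\sqrt2G_FV_{tb}V_{ts}^*=1.35\times10^{-6}$ GeV$^{-2}$ and the penguin
coefficient $a\simeq a_3+a_4+a_5$ is negative. Comparison with
Eq.~(\ref{tens}) shows that the two add for $C_{RR}<0$.

The signs in Eq.~(\ref{side}) follow from parity. The $B\to K$ transition
selects $\bar sb$, the $\eta^{(\prime)}$ selects $\bar s\gamma_5s$, and
$\bar B_s$ annihilation selects $\bar s\gamma_5b$. The factor
$\gamma=1-1/(3r_\chi)$ accounts for the axial current in the Fierz transform,
with $r_\chi=h^s/(f^sm_bm_s)\simeq1.5$ in the notation of Ref.~\cite{BN}. The
emission amplitude has the magnitude $|Eh^s|M_B^2f_+^{BK}(0)/(8m_sm_b)$, with
$|h^s|=0.055$ ($0.068$) GeV$^3$ for $\eta$ ($\eta'$) and $m_s(m_b)=0.079$ GeV.
In our model the same formula holds for $K^*$ with $f_+^{BK}\to A_0^{BK^*}$.
The SM counterpart of $W_R$ is $-2Ka_6\simeq1.1\times10^{-7}$ GeV$^{-2}$ for
$a_6\simeq-0.04$.

For $B_s$ mixing, Ref.~\cite{HPQCD} gives $o_2=-2.18$, $o_3=0.436$ and
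$o_4=3.65$. These are the matrix elements at $m_b$, in units of
$f_{B_s}^2M_{B_s}^2$, of the two equal-chirality operators and the
color-singlet mixed-chirality operator, written with $1\pm\gamma_5$. Thus
\begin{equation}
|M_{12}^S|=\frac{f_{B_s}^2M_{B_s}}{16}
\left|(c_2o_2+c_3o_3)(r\cdot r+l\cdot l)+2\eta_Vo_4\,r\cdot l\right|,
\end{equation}
which is Eq.~(\ref{mix}) for $f_{B_s}=0.230$ GeV.

Corrections of order $\alpha_s$ to such operators were considered in
Ref.~\cite{HKWY}. We need only the strong phase $\delta$, which follows from
unitarity. In collinear factorization at this order it arises from rescattering
between the recoiling quark and the constituents of the $\phi$ \cite{BBNS}.
Label the quark and antiquark of the $\phi$ by $1$ and $3$, with momentum
fractions $x$ and $\bar x=1-x$, and the recoiling quark by $2$. All three have
negative helicity. Only the color flow $(1b)(23)$ contributes to the
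rescattering, and in spinor notation its tree amplitude is proportional to
\begin{equation}
c_2\langle1b\rangle\langle23\rangle-c_3\langle2b\rangle\langle13\rangle\,.
\label{spinor}
\end{equation}
When the pair $(13)$ is projected on a color singlet, the color factors of
gluon exchange are $t_{23}=-C_F$ and $t_{12}=C_F$. With a gluon mass $m_g$ as
regulator, the phase shifts of the pair $(ij)$ are
\begin{equation}
\delta^{ij}_J=-\frac{\alpha_st_{ij}}{2}\int_0^1dw\,
\frac{P_J(1-2w)}{w+m_g^2/s_{ij}}
=-\frac{\alpha_st_{ij}}{2}\Big(\ln\frac{s_{ij}}{m_g^2}-2J\Big),
\qquad J=0,1\,,
\end{equation}
where $s_{12}=xM_B^2$ and $s_{23}=\bar xM_B^2$. The $J=1$ part of
Eq.~(\ref{spinor}) is the part symmetric in the spinors of the pair. For
collinear $1$ and $3$, in units of $\langle1b\rangle\langle23\rangle$, the
whole amplitude is $c_2$. Its $J=1$ part is $(c_2-c_3)/2$ for the pair $(12)$
and $c_3/2$ for the pair $(23)$. Summing the two cuts, the regulator cancels
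and
\begin{equation}
{\rm Im}\,\eta_T=\frac{\alpha_sC_F}{2}
\Big(c_2\ln\frac{\bar x}{x}+c_2-2c_3\Big).
\end{equation}
The logarithm integrates to zero with the symmetric distribution amplitude of
the $\phi$. Hence, for $\alpha_s(m_b)=0.225$,
\begin{equation}
\delta=\frac{\alpha_sC_F}{2}\,\frac{c_2-2c_3}{c_2+3c_3}=0.19\,.
\end{equation}
As a check, consider a $(V-A)\otimes(V-A)$ operator. The pair $(12)$ then has
$J=0$, while the pair $(23)$ has opposite helicities, so that $P_J$ is replaced
by $(1-w)^2$. The sum of the cuts becomes
$(\alpha_sC_F/4\pi)[2\pi\ln(\bar x/x)-3\pi]$, which is the imaginary part of
the known vertex kernel \cite{BBNS}.

\end{document}
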